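\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{comp}[thm]{Complement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cet}{\tilde{\C}^*}
\newcommand{\res}{\mathrm{res}}
\newcommand{\AutC}{\operatorname{Aut}(\C)}
\newcommand{\GE}{\Gamma_{\mathrm{Euler}}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\loctitle}[1]{\par\addvspace{\medskipamount}\noindent\textit{#1.}}

\title[Irregular singularities of affine surfaces]{A short proof of the classification of irregular singularities of affine surfaces}
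\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a multiple pole of a meromorphic connection on the tangent bundle of a Riemann surface, a developing map has a limit in each repelling direction. Buff, Ch\'eritat and Tahar proved that these asymptotic values classify the poles of given order and residue, and that every family of values compatible with the holonomy occurs. We give a short and elementary proof of their theorem. The isomorphisms come from the implicit function theorem, and each invariant is realized by a rational connection found by solving a linear system. The proof uses no gluing, no quasiconformal maps and no summability theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Riemann surface whose tangent bundle carries a meromorphic connection. Away from the poles, the connection amounts to an atlas with complex affine transition maps. A pole of order at least $2$ is called an \emph{irregular singularity}. Such singularities were classified up to local isomorphism by Buff, Ch\'eritat and Tahar \cite[Theorem~1.3]{BCT}. The purpose of this note is to prove that theorem, in full generality, by elementary complex analysis.

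\subsection{Terminology}

We keep the conventions of \cite{BCT}. In a holomorphic chart centered at the pole, the connection is given by its Christoffel symbol, a meromorphic germ
\[
\Gamma(z)=\frac{\gamma}{z^d}+\cdots,\qquad \gamma\neq0 .
\]
The integer $d\geq2$ is the \emph{order} of the pole, and its \emph{residue} $\res$ is the residue of $-\Gamma$. A germ of biholomorphism $f$ fixing $0$ acts by
\[
f^*\Gamma=f'\cdot\Gamma\circ f+f''/f',
\]
and $f$ is called an \emph{isomorphism} from $f^*\Gamma$ to $\Gamma$. By the removable singularity theorem, it makes no difference to work with punctured neighborhoods. Throughout the note,
\[
m=d-1,\qquad a=e^{-2\pi i\,\res},\qquad \alpha=d-\res .
\]
The \emph{repelling axes} (also called divergent axes in \cite{BCT}) are the $m$ directions $\theta$ such that $\gamma e^{-im\theta}>0$. A \emph{reference axis} is a choice of one of them. We write $\AutC$ for the group of complex affine bijections of $\C$.

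\subsection{The classification theorem}

\begin{defn}[\cite{BCT}]
A family $(u_n)_{n\in\Z}$ of complex numbers belongs to $\mathcal U_{d,\res}$ when $u_{n+m}-au_n$ does not depend on $n$. The group $\AutC$ acts termwise on $\mathcal U_{d,\res}$, and the \emph{space of invariants} $\mathcal I_{d,\res}$ is the set of orbits.
\end{defn}

Take a developing map $\phi=\int\exp\int\Gamma$ on the universal covering of a punctured disk, and an argument $\theta_0\in\R$ of the reference axis. Set
\begin{equation}\label{eq:un}
\theta_n=\theta_0+\frac{2\pi n}{m},\qquad
u_n=\lim_{|z|\to0,\ \arg z\to\theta_n}\phi(z).
\end{equation}
The class of $(u_n)$ in $\mathcal I_{d,\res}$ is the \emph{asymptotic values invariant} of the pole with its reference axis. We check in Section~\ref{sub:inv} that it is well defined.

\begin{thm}[Buff--Ch\'eritat--Tahar]\label{thm:main}
Fix $d\geq2$ and $\res\in\C$.
\begin{enumerate}
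\item Two poles of order $d$ and residue $\res$, each with a reference axis, have equal asymptotic values invariants if and only if there is an isomorphism between them that matches the reference axes.
\item Every element of $\mathcal I_{d,\res}$ is the invariant of some pole of order $d$ and residue $\res$.
\end{enumerate}
\end{thm}

Part (1) is proved in Section~\ref{sub:complete}. Part (2) is proved in Section~\ref{sub:real}, in the following more precise form.

\begin{comp}\label{comp:nf}
Fix an integer $N\geq1$ with $N+\Re\alpha>0$. Every element of $\mathcal I_{d,\res}$ is the invariant, for the reference axis $\R_+$, of a rational connection
\begin{equation}\label{eq:Gh}
\Gamma_h(z)=\frac{m}{z^d}-\frac{\res}{z}+\frac{h'(z)}{h(z)},
\end{equation}
where $h$ is a polynomial of the form $1+c_Nz^N+\cdots+c_{N+m-1}z^{N+m-1}$.
\end{comp}

The idea is that every irregular singularity has the form \eqref{eq:Gh} in a suitable chart, with $h$ holomorphic, and that the differences $u_{n+1}-u_n$ are \emph{linear} in $h$. One integral formula then does all the analytic work. On a half-line it gives the asymptotics of $\phi$, and on a segment it gives the isomorphism.

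\subsection{Relations with other works}

\subsubsection{Geometric models}
The only earlier proof of Theorem~\ref{thm:main} known to us is the original one \cite[Sections~3.1--3.3 and~3.5]{BCT}. It builds a surface from $2m$ pieces of the exponential-affine plane. Quasiconformal estimates show that the end of this surface is a pole, whose order and residue are then computed. An arbitrary pole is identified with such a model through sectorial charts, and each model is reduced to a canonical one. None of these steps is needed here. The models carry geometric information beyond Theorem~\ref{thm:main}, which \cite{BCT} uses to study geodesics and Delaunay decompositions. We do not address those topics.

\subsubsection{Linear differential equations}
Klime\v s \cite{K} classified the non-degenerate irregular singularities of second order linear equations under point transformations. His invariants are Stokes operators, and his results rest on Borel summation and on the classification of linear systems. The equation $\phi''=\Gamma\phi'$ is a reducible equation of this type, and the differences $u_{n+1}-u_n$ play the role of its Stokes multipliers. We use no result from that theory.

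\subsubsection{Exponential periods}
The linear ingredients of our proof are classical. Lemma~\ref{lem:asym} is the usual estimate of a Laplace integral by rotation of the ray. The obstructions to solving an equation such as \eqref{eq:euler} holomorphically go back to Briot and Bouquet \cite{BB}; see \cite{MR} for their meaning as analytic invariants and \cite{BE} for a general duality theorem. Closest to this note is the work of Biswas \cite[Section~4]{B}, which corresponds to $\res\in\Z$. He also makes the exponent a monomial, shows that a form with vanishing periods is exact, and computes periods of monomials with the Gamma function and a Vandermonde determinant. The case $d=2$, $k=0$ of formula \eqref{eq:mono} below appears in \cite[Section~7.5]{BCT}.

\subsubsection{Conjugacy along a flow}
The principle that two forms with the same periods should differ by a change of variable is that of Moser \cite{M}. We look for this change of variable as the flow of a fixed vector field during a time that depends on the point. This device is used, for instance, in Teyssier's classification of saddle-node vector fields \cite{T}. Our contribution is to show that these tools suffice for Theorem~\ref{thm:main}.

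\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:back} recalls developing maps and chooses the chart.
\item Section~\ref{sec:proof} constructs the invariant and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:formula}, which the proof does not need, expresses the invariant by convergent series.
\end{itemize}

\section{Background on developing maps}\label{sec:back}

\subsection{Changes of chart}\label{sub:dev}

Let $\cet$ be the universal covering of $\C^*$. On it, $\log z$, $\arg z$ and the complex powers of $z$ are well defined. Let $T$ be the deck transformation that adds $2\pi$ to the argument. Functions on $\cet$ are only required to be defined for small $|z|$.

A \emph{developing map} of $\Gamma$ is a non-constant holomorphic solution of $\phi''=\Gamma\phi'$ on $\cet$. It is unique up to post-composition by $\AutC$, and it determines $\Gamma$.

A germ of biholomorphism $f$ fixing $0$ lifts to $\cet$ once a branch of $\log(f(z)/z)$ is chosen. The lift, still written $f$, satisfies $\arg f(z)=\arg z+\arg f'(0)+o(1)$ as $|z|\to0$. By the chain rule, $\phi\circ f$ is a developing map of $f^*\Gamma$. The leading coefficient of $f^*\Gamma$ is $\gamma f'(0)^{-m}$, so $f$ matches the repelling axes of $f^*\Gamma$ with those of $\Gamma$. Hence the existence and the values of the limits \eqref{eq:un} are the same for $\phi$ and for $\phi\circ f$, if the two choices of $\theta_0$ correspond under $f$.

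\subsection{Adapted charts}

For a holomorphic germ $h$ at $0$, define on $\cet$ the form
\[
\omega_h=h(z)\,z^\alpha\,\mathrm d\big(e^{-1/z^m}\big)=m\,h(z)\,z^{-\res}e^{-1/z^m}\,\mathrm dz .
\]
If $h(0)\neq0$, its primitives are developing maps of the connection $\Gamma_h$ of \eqref{eq:Gh}. This connection has order $d$ and residue $\res$, and $\R_+$ is one of its repelling axes.

\begin{lem}\label{lem:chart}
A pole of order $d$ and residue $\res$, with a reference axis, has a chart $z$ in which this axis is $\R_+$ and each developing map satisfies $\mathrm d\phi=\omega_h$ for some holomorphic germ $h$ with $h(0)\neq0$.
\end{lem}

\begin{proof}
In any chart $x$ centered at the pole, write $\Gamma(x)=-P'(x)-\res/x$ with $P$ meromorphic. Then $P(x)\sim\gamma/(mx^m)$, so $z=x\,(x^mP(x))^{-1/m}$ is a chart, and $P=1/z^m$. The repelling axes become the directions where $z^m>0$. Choose the $m$-th root so that the reference axis becomes $\R_+$. Up to a non-zero constant, $\mathrm d\phi=x^{-\res}e^{-P(x)}\mathrm dx$. This has the required form, because $x/z$ and $\mathrm dx/\mathrm dz$ are holomorphic and non-zero at $0$.
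\end{proof}

We call such a chart \emph{adapted}, and in it we take $\theta_n=2\pi n/m$.

\section{Proof of the classification}\label{sec:proof}

\subsection{An integral formula}

Let $h$ be any holomorphic germ at $0$, possibly with $h(0)=0$, and let $\phi$ be a primitive of $\omega_h$. For $z\in\cet$ and $t\in\C$ with $1+tz^m\notin(-\infty,0]$, put
\[
E(z)=z^\alpha e^{-1/z^m},\qquad
z_t=z\,(1+tz^m)^{-1/m},\qquad
K(z,t)=h(z_t)\,(1+tz^m)^{-\alpha/m}.
\]
Here we use the principal logarithm of $1+tz^m$, which also specifies $z_t$ as a point of $\cet$. The function $K$ depends only on $t$ and on the projection of $z$ to $\C^*$. The same expression defines a holomorphic function on a neighborhood of $\{0\}\times\C$ in $\C^2$, with $K(0,t)=h(0)$.

Since $1/z_t^m=1/z^m+t$, we have $\frac{\mathrm d}{\mathrm dt}\phi(z_t)=-E(z)K(z,t)e^{-t}$. Therefore
\begin{equation}\label{eq:key}
\frac{\phi(z)-\phi(z_y)}{E(z)}=\int_0^yK(z,t)\,e^{-t}\,\mathrm dt,
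\end{equation}
provided that $z_t$ is defined and lies in the domain of $\phi$ for all $t$ in the segment $[0,y]$.

\subsection{Construction of the invariant}\label{sub:inv}

\begin{lem}\label{lem:asym}
For each $n\in\Z$, the limit $u_n$ in \eqref{eq:un} exists, and
\[
\frac{\phi(z)-u_n}{E(z)}\longrightarrow h(0)
\quad\text{as $|z|\to0$ in the sector } S_n=\Big\{|\arg z-\theta_n|\leq\frac\pi m\Big\}.
\]
\end{lem}

\begin{proof}
On $S_n$ let $v=1/z^m$, with $\arg v=m(\theta_n-\arg z)\in[-\pi,\pi]$. In the subsector $|\arg v|\leq\pi/3$ we have $\Re v\geq|v|/2$, so $\mathrm d\phi/\mathrm dv=-h(z)z^\alpha e^{-v}=O(e^{-|v|/3})$. Integrating along the positive real axis and then along arcs $|v|=\text{constant}$, we see that $\phi$ has a limit $u_n$ as $v\to\infty$ in this subsector.

Now take any small $z\in S_n$, and consider the half-line $t=s\tau$, $s\geq0$, where $\tau=e^{i(\arg v)/4}$. On it $|e^{-t}|\leq e^{-s/2}$, and $tz^m=t/v$ has argument $-\frac34\arg v\in[-\frac{3\pi}4,\frac{3\pi}4]$. So $1+tz^m$ avoids $(-\infty,0]$, and
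\[
\tfrac12\leq|1+tz^m|\leq1+s .
\]
It follows that $|z_t|\leq2|z|$ and that $|K(z,t)|\leq C(1+s)^C$, with $C$ independent of $z$ and $s$. As $s\to+\infty$, the $v$-coordinate $v+s\tau$ of $z_t$ tends to infinity, and its argument tends to $(\arg v)/4\in[-\frac\pi4,\frac\pi4]$. Hence $\phi(z_t)\to u_n$. Let $y$ tend to infinity along the half-line in \eqref{eq:key}. Since $\int_0^{\tau\infty}e^{-t}\,\mathrm dt=1$, we get
\[
\left|\frac{\phi(z)-u_n}{E(z)}-h(0)\right|\leq\int_0^{+\infty}\big|K(z,s\tau)-h(0)\big|\,e^{-s/2}\,\mathrm ds .
\]
As $|z|\to0$, we have $K(z,t)\to h(0)$ uniformly on each circle $|t|=s$. Dominated convergence concludes the proof.
\end{proof}

Since $T^*\omega_h=a\,\omega_h$, the function $\phi\circ T-a\phi$ is constant. Its limit in the direction $\theta_n$ gives
\begin{equation}\label{eq:hol}
\phi\circ T-a\phi=u_{n+m}-au_n\qquad\text{for all }n\in\Z .
\end{equation}
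Thus $(u_n)\in\mathcal U_{d,\res}$.

By Lemma~\ref{lem:chart}, this applies to every developing map of every irregular singularity. Changing the developing map changes $(u_n)$ by an element of $\AutC$. So does adding $2\pi$ to $\theta_0$, by \eqref{eq:hol}. The chart plays no role, by Section~\ref{sub:dev}. The invariant is therefore well defined, and it is preserved by isomorphisms that match the reference axes. This is one implication of Part~(1) of Theorem~\ref{thm:main}.

\subsection{Completeness of the invariant}\label{sub:complete}

Conversely, consider two poles of order $d$ and residue $\res$ with the same invariant. Choose adapted charts, and developing maps with $\mathrm d\phi=\omega_h$ and $\mathrm d\hat\phi=\omega_{\hat h}$. After post-composing $\hat\phi$ by an element of $\AutC$, we may assume that $\phi$ and $\hat\phi$ have the same family $(u_n)$. Set
\[
g=\frac{\phi-\hat\phi}{E}.
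\]

\loctitle{The function $g$ is holomorphic at $0$}
Composition with $T$ multiplies $E$ by $a$. It also multiplies $\phi-\hat\phi$ by $a$, by \eqref{eq:hol}. So $g$ is a single-valued function on a punctured disk. By Lemma~\ref{lem:asym}, it tends to $h(0)-\hat h(0)$ in each of the sectors $S_0,\dots,S_{m-1}$, whose projections cover this disk. The singularity is thus removable, and $g(0)=h(0)-\hat h(0)$.

\loctitle{The isomorphism}
Let $F(z,y)$ be the right-hand side of \eqref{eq:key}. It is holomorphic near $\{0\}\times\C$, and $F(0,y)=h(0)(1-e^{-y})$. As $h(0)$ and $\hat h(0)$ are non-zero, there is $y_0\in\C$ with $h(0)e^{-y_0}=\hat h(0)$. Then
\[
F(0,y_0)=g(0)\qquad\text{and}\qquad\partial_yF(0,y_0)=\hat h(0)\neq0 .
\]
The implicit function theorem gives a holomorphic germ $y(z)$ with $y(0)=y_0$ and $F(z,y(z))=g(z)$. Define
\[
f(z)=z_{y(z)}=z\,\big(1+y(z)z^m\big)^{-1/m}.
\]
This is a germ of biholomorphism with $f'(0)=1$, so it matches the reference axes. By \eqref{eq:key},
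\[
\phi-\phi\circ f=Eg=\phi-\hat\phi .
\]
Hence $\hat\phi=\phi\circ f$, and so $\Gamma_{\hat h}=f^*\Gamma_h$. Part~(1) is proved. \qed

\subsection{Realization of the invariants}\label{sub:real}

Let $V$ be the vector space of families $(\delta_n)_{n\in\Z}$ such that $\delta_{n+m}=a\delta_n$ for all $n$. It has dimension $m$. For $u\in\mathcal U_{d,\res}$, the family $(u_{n+1}-u_n)$ lies in $V$ and determines $u$ up to a translation. When $u$ is the family of asymptotic values of a primitive of $\omega_h$, these differences are
\[
\delta_n(h)=\int_{\mathcal C_n}\omega_h .
\]
Here the path $\mathcal C_n$ leaves $0$ along the ray of argument $\theta_n$, follows a small circle counterclockwise up to the argument $\theta_{n+1}$, and returns radially to $0$. In particular, $\delta(h)\in V$ is linear in $h$.

We compute $\delta(z^k)$ with Hankel's formula \cite[\S12.22]{WW}: for every $\sigma\in\C$,
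\[
\int_{\mathcal H}e^ww^{-\sigma}\,\mathrm dw=\frac{2\pi i}{\GE(\sigma)},
\]
where $\mathcal H$ comes from infinity with $\arg w=-\pi$, turns once counterclockwise around $0$, and returns to infinity with $\arg w=\pi$. The right-hand side is non-zero when $\Re\sigma>0$, since Euler's Gamma function has no pole there.

Let $k\geq0$ and $\sigma_k=(\alpha+k)/m$. The substitution $\log w=(2n+1)\pi i-m\log z$ sends $\mathcal C_n$ to $\mathcal H$ traveled backwards, and $\omega_{z^k}$ to $e^{(2n+1)\pi i\sigma_k}e^ww^{-\sigma_k}\mathrm dw$. Therefore
\begin{equation}\label{eq:mono}
\delta_n(z^k)=-2\pi i\,\frac{e^{(2n+1)\pi i\sigma_k}}{\GE(\sigma_k)} .
\end{equation}

Take $N$ as in Complement~\ref{comp:nf}, so that $\Re\sigma_k>0$ for $k\geq N$. For $k=N,\dots,N+m-1$, the families $\delta(z^k)$ are non-zero geometric progressions with distinct ratios $e^{2\pi i\sigma_k}$. They are thus linearly independent and form a basis of $V$. Given $u\in\mathcal U_{d,\res}$, we can therefore write
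\[
(u_{n+1}-u_n)_{n\in\Z}-\delta(1)=\sum_{k=N}^{N+m-1}c_k\,\delta(z^k).
\]
The polynomial $h=1+\sum_k c_kz^k$ satisfies $h(0)=1$ and $\delta_n(h)=u_{n+1}-u_n$ for all $n$. So $\Gamma_h$ has order $d$ and residue $\res$, and its invariant is the class of $u$. This proves Complement~\ref{comp:nf} and Part~(2) of Theorem~\ref{thm:main}. \qed

\begin{rem}
Hankel's formula is only a convenience. The substitution alone shows that $\delta(z^k)$ is geometric of ratio $e^{2\pi i\sigma_k}$. If it were zero, some primitive $\phi$ of $\omega_{z^k}$ would have all its asymptotic values equal to $0$. As in Section~\ref{sub:complete}, $g=\phi/E$ would then be holomorphic at $0$. Differentiating $\phi=gE$ gives
\begin{equation}\label{eq:euler}
g+\frac{z^m}{m}\,(zg'+\alpha g)=z^k .
\end{equation}
The only power series solving this equation is $\sum_{l\geq0}(-1)^l\sigma_k(\sigma_k+1)\cdots(\sigma_k+l-1)\,z^{k+lm}$, and it diverges when $\Re\sigma_k>0$.
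\end{rem}

\section{A formula for the invariant}\label{sec:formula}

For a holomorphic germ $h=\sum_{k\geq0}h_kz^k$, define $\mu(h)\in\C^m$ by the convergent series
\[
\mu_j(h)=\sum_{l\geq0}\frac{(-1)^l\,h_{j+lm}}{\GE(\sigma_j+l)},\qquad j=0,\dots,m-1 .
\]

\begin{cor}
Let $h$ and $\hat h$ be holomorphic and non-zero at $0$. There is an isomorphism between $\Gamma_h$ and $\Gamma_{\hat h}$ preserving the axis $\R_+$ if and only if $\mu(\hat h)=\lambda\mu(h)$ for some $\lambda\in\C^*$.
\end{cor}

\begin{proof}
The Taylor series of $h$ converges uniformly on $\mathcal C_n$, and $\omega_1$ is absolutely integrable on this path. We may therefore sum \eqref{eq:mono} term by term. Since $\sigma_{j+lm}=\sigma_j+l$, we get
\[
\delta_n(h)=-2\pi i\sum_{j=0}^{m-1}e^{(2n+1)\pi i\sigma_j}\mu_j(h).
\]
The $m$ progressions $n\mapsto e^{(2n+1)\pi i\sigma_j}$ are linearly independent. So $\mu(\hat h)\in\C^*\mu(h)$ exactly when $\delta(\hat h)\in\C^*\delta(h)$, that is, when the two invariants agree. Now apply Theorem~\ref{thm:main}.
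\end{proof}

\loctitle{Double poles}
For $d=2$ there are two isomorphism classes for each residue, according to whether $\mu_0(h)$ vanishes or not. For $h=1$ we find $\mu_0=1/\GE(2-\res)$. Hence the family $(u_n)$ of the connection $1/z^2-\res/z$ is constant exactly when $\res\in\{2,3,\dots\}$, in agreement with \cite[Section~7.5]{BCT}.

\end{document}
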